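\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{prop}[lemma]{Proposition}
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{cor}[lemma]{Corollary}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\RR}{\mathbb R}
\newcommand{\F}{\mathbb F}
\newcommand{\A}{\mathbb A}
\newcommand{\C}{\mathcal C}
\newcommand{\one}{\mathbf 1}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Gal}{\operatorname{Gal}}
\newcommand{\Br}{\operatorname{Br}}
\newcommand{\CH}{\operatorname{CH}}
\newcommand{\et}{\text{\rm\'et}}

\begin{document}

\title{Weil-\'etale cohomology and mapping tori}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the varieties of abelian type over a finite field whose
adelic cohomology has a rational structure containing all algebraic
cycles on all powers. The only obstruction is Serre's obstruction at
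$p$. For abelian varieties, we use this to decide when Weil-\'etale
motivic cohomology is, away from $p$, the cohomology of a mapping torus.
\end{abstract}

\maketitle

\section{Introduction}

In \cite{licht}, Lichtenbaum introduced a cohomology theory for
varieties over $\F_q$ in which the infinite cyclic Weil group $G$ takes
the place of the Galois group. His conjecture $L(X,n)$ says that the
groups $H^i_W(X,\Z(n))$ of a smooth projective variety are finitely
generated. Geisser \cite{geisser} showed that they then form an integral
model of $l$-adic cohomology. The aim of this paper is to decide when
this model has a topological origin.

One thinks of $\F_q$ as a circle, and of $X$ as the mapping torus of the
Frobenius of $\bar X=X\times_{\F_q}\bar\F_q$; see \cite{deninger, morin}.
If this picture is taken literally, there should be one finitely
generated graded group $\Lambda^*$ with an action of $G$, from which
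Weil-\'etale cohomology in all weights is obtained by a Wang sequence.
The groups $H^*_\et(\bar X,\Z(n))$ cannot play this role, since they
depend on $n$ and are not finitely generated. By Serre's argument, no
$\Lambda^*$ compatible with endomorphisms exists for a supersingular
elliptic curve. For an ordinary abelian variety, one takes the singular
cohomology of the canonical lifting \cite{deligne}. We find the exact
boundary between these two cases.

Let $p$ be the characteristic, and put $R=\Z[1/p]$,
$\hat R=\prod_{l\neq p}\Z_l$ and $\A=\hat R\otimes\Q$. Let $X$ be smooth,
projective and geometrically connected of dimension $d\geq1$. A
\emph{Betti structure} on $X$ consists of $\Q$-subspaces
$$V^i\subseteq H^i(\bar X,\A),\qquad \Q(1)\subseteq\A(1),$$
with $V^i\otimes\A\cong H^i(\bar X,\A)$ and $\Q(1)\otimes\A\cong\A(1)$,
such that for all $r$ and $n$ the class of every cycle of codimension
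$n$ on $\bar X^r$ lies in $V^{\otimes r}(n)$, where $V=\bigoplus V^i$.
Fix an embedding $\bar\Q\to\bar\Q_p$, and consider the following two
statements.

\begin{itemize}
\item[$T(X)$:] For all $r$, $m$ and $n$, the order of the pole of the
zeta function of $X^r\times_{\F_q}\F_{q^m}$ at $s=n$ is the rank of the
group of cycles of codimension $n$ modulo numerical equivalence.
\item[$S(X)$:] If $\alpha\in\Q_p$ lies in the multiplicative group
generated by the Frobenius eigenvalues of $X$, and $\beta$ is an element
of the same group which is a root of $\alpha$, then
$v_p(\beta)/v_p(q)$ is an integer.
\end{itemize}

The first is Tate's conjecture for the powers of $X$. The second depends
only on the zeta function of $X$.

\begin{theorem}\label{main}
Assume $T(X)$. Then $X$ has a Betti structure if and only if $S(X)$
holds.
\end{theorem}

Say that $X$ is of abelian type if its Chow motive lies in the thick
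rigid tensor subcategory generated by abelian varieties and Artin
motives. The Hodge conjecture for abelian varieties with complex
multiplication \cite{openai} implies, by Milne \cite{milne99}, Tate's
conjecture for all abelian varieties over finite fields; see
\cite[Thm.~3.1]{milne26}. Hence $T(X)$ holds if $X$ is of abelian type.
By Kahn \cite{kahn} and \cite[Thm.~8.4]{geisser}, so does $L(X,n)$ for
every $n$. For such varieties, Theorem \ref{main} and the next theorem
therefore involve no conjecture.

\begin{theorem}\label{wang}
Let $X$ have a Betti structure, and let $\Lambda^i$ be the inverse image
of $V^i$ in $H^i(\bar X,\hat R)$. Then $\Lambda^i$ is a finitely
generated $R$-module with an action of $G$. If $L(X,n)$ holds, there are
exact sequences
$$0\to\Lambda^{i-1}(n)_G\to H^i_W(X,\Z(n))\otimes R\to\Lambda^i(n)^G\to0.$$
\end{theorem}

For abelian varieties we obtain an actual space. If $f$ is a self-map of
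a space $T$, let $T_f$ be its mapping torus, and let $R(n)$ be the
pull-back to $T_f$ of the local system on the circle with fiber $R$ and
monodromy $q^n$.

\begin{theorem}\label{torus}
Let $A$ be an abelian variety of dimension $g$ over $\F_q$ which
satisfies $S(A)$. Then there are a real torus $T$ of dimension $2g$, an
endomorphism $f$ of $T$, and for all $r,m\geq1$ isomorphisms of bigraded
rings
$$\bigoplus_{i,n\geq0}H^i_W(A^r\times_{\F_q}\F_{q^m},\Z(n))\otimes R
\cong\bigoplus_{i,n\geq0}H^i\big((T^r)_{f^m},R(n)\big),$$
all induced by one identification of $H_1(T,\hat R)$ with the Tate
module of $A$. Conversely, if such data exist, then $S(A)$ holds.
\end{theorem}

We show that $S(X)$ holds if all slopes of $X$ are integers, if $q=p$
and the Frobenius eigenvalues generate a torsion free group, and for
abelian varieties whose eigenvalues satisfy only the trivial
multiplicative relations. It can fail for a geometrically simple abelian
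threefold with commutative endomorphism algebra. On the other hand, it
holds for some abelian varieties whose algebraic cycles do not remain
Hodge classes on any lifting to characteristic zero. Thus Theorem
\ref{torus} goes beyond the method of canonical liftings.

These results fall short of the central problem of the subject: we prove
no new case of finite generation, and we say nothing about the $p$-part.
What we settle is the structure of the groups away from $p$ in the cases
where finite generation is known.

The paper builds on \cite{geisser}, and on the description of motives
over finite fields by Langlands--Rapoport \cite{lr} and Milne
\cite{milne94}. The closest earlier work is Milne's study of fiber
functors over number fields \cite{milne06}. For Weil-\'etale cohomology
one needs, in addition, that the fiber functor agrees with $l$-adic
cohomology for every $l\neq p$, and integrally for almost all $l$. The
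use of the real place to remove a global obstruction is familiar from
the theory of Shimura varieties \cite{lr, kottwitz}. Lattices for
non-ordinary abelian varieties which are functorial for homomorphisms
were constructed by Centeleghe--Stix \cite{cs} and Oswal--Shankar
\cite{os}.

\section{The category generated by $X$}

Let $\Gamma=\Gal(\bar\Q/\Q)$, and for each place $v$ of $\Q$ fix a
decomposition group $\Gamma_v$; for $v=p$ we use the chosen embedding.
Let $\Phi$ be the subgroup of $\bar\Q^\times/\{\text{roots of unity}\}$
generated by the eigenvalues of the Frobenius endomorphism on
$H^*(\bar X,\Q_l)$. By the Weil conjectures, $\Phi$ is independent of
$l$ and stable under $\Gamma$. It is free of finite rank, and it
contains $q$ because $d\geq1$. Let $P$ be the torus over $\Q$ with
character group $\Phi$. We have the weight and the slope
$$w:\Phi\to\Z,\quad |\alpha|=q^{w(\alpha)/2},\qquad\quad
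s:\Phi\to\Q,\quad s(\alpha)=v_p(\alpha)/v_p(q).$$
The class of an algebraic number modulo roots of unity is fixed by
$\Gamma_p$ if and only if some power of the number lies in $\Q_p$. Hence
$S(X)$ is the statement
$$s(\Phi^{\Gamma_p})\subseteq\Z.$$

Until the end of Section \ref{global} we assume $T(X)$. Let $\C$ be the
category of those numerical motives over $\bar\F_q$, with rational
coefficients, which are direct summands of finite sums of motives
$h(\bar X^r)(n)$. The K\"unneth projectors are algebraic \cite{km}, so
after the usual change of signs $\C$ is a semi-simple Tannakian category
over $\Q$ \cite{jannsen}. For a field $K$ of characteristic zero, $\C_K$
denotes the pseudo-abelian envelope of $\C\otimes K$.

\begin{lemma}\label{homnum}
On the powers of $\bar X$, numerical equivalence agrees with homological
equivalence for $l$-adic and for crystalline cohomology. In particular,
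$l$-adic cohomology is a fiber functor $\omega_l$ on $\C$, and
crystalline cohomology is a tensor functor $\omega_p$ from $\C$ to
isocrystals over $\bar\F_q$.
\end{lemma}

\begin{proof}
Consider cycles of codimension $n$ defined over $\F_{q^m}$, and let
$z_1,\dots,z_\rho$ be a basis modulo numerical equivalence. Their
cohomology classes are linearly independent, as one sees by pairing with
a dual basis of cycles. They lie in the generalized eigenspace of
Frobenius for the eigenvalue $q^{mn}$, which has dimension $\rho$ by
$T(X)$ and \cite{km}. So they form a basis of this space. The class of a
numerically trivial cycle is a linear combination of them which pairs to
zero with the dual basis, and therefore vanishes.
\end{proof}

\begin{lemma}\label{grading}
a) Every object $M$ of $\C_{\bar\Q}$ has a functorial decomposition
$M=\bigoplus_{\alpha\in\Phi}M_\alpha$, compatible with tensor products
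and with the action of $\Gamma$. The summand $M_1$ is a sum of copies of
the unit object $\one$.

b) For each $\alpha\in\Phi$ there is, up to isomorphism, exactly one
simple object $L_\alpha$ of degree $\alpha$, and it is invertible.

c) The group of tensor automorphisms of a fiber functor on $\C$ with
values in a field $K$ is $P_K$.
\end{lemma}

\begin{proof}
a) For $m$ sufficiently divisible, $M$ and all its endomorphisms are
defined over $\F_{q^m}$. The $q^m$-Frobenius of $M$ is then central in
the semi-simple algebra $\End(M)$, hence diagonalizable. Its eigenvalues
are $m$th powers of monomials in the eigenvalues of $X$. Let $M_\alpha$
be the sum of the eigenspaces for those eigenvalues whose class is
$\alpha^m$. This is independent of $m$ and has the required
compatibilities. For $M=h(\bar X^r)(n)$, statement $T(X)$ says that the
rank of $M_1$ is $\dim\Hom(\one,M)$. Hence $M_1$ is trivial, and the
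same follows for direct summands.

b) The degrees which occur form a group containing the generators of
$\Phi$. If $L$ and $L'$ are simple of the same degree, then
$L'\otimes L^\vee$ is trivial by a), so that
$\dim\Hom(L,L')=\operatorname{rank}L\cdot\operatorname{rank}L'$. Thus
$L\cong L'$, and both have rank one.

c) The grading defines a homomorphism from $P_K$ to the automorphism
group. By b), it is an isomorphism over the algebraic closure of $K$.
\end{proof}

The fiber functors on $\C$ thus form a gerbe bound by $P$. Let
$c\in H^2(\Q,P)$ be its class. We use the following standard facts
\cite[III.3, VI.3]{saavedra}, \cite[\S3]{milne94}, in which $K$ is a
field of characteristic zero.

\begin{enumerate}
\item There is a fiber functor with values in $K$ if and only if
$c_K=0$.
\item If $\omega$ is one, then
$\omega'\mapsto\operatorname{Isom}^\otimes(\omega,\omega')$ is a
bijection from the set of isomorphism classes of such fiber functors to
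$H^1(K,P)$.
\item Let $\alpha$ be a character of $P$ defined over $K$, and let $M$
be the simple object of degree $\alpha$ in $\C_K$. Then
$\alpha_*c_K\in\Br(K)$ is, up to sign, the class of $\End(M)$. (Both
classes are the obstruction to descending $L_\alpha$ to $K$.)
\end{enumerate}

\section{The local classes $c_v$}

Let $c_v$ be the image of $c$ in $H^2(\Q_v,P)$. By Tate--Nakayama
duality \cite[I \S2]{adt}, the map
\begin{equation}\label{localdual}
H^2(\Q_v,P)\to\Hom(\Phi^{\Gamma_v},\Br(\Q_v))
\end{equation}
is injective for every place $v$, and the finite groups $H^1(\Q_v,P)$
and $H^1(\Q_v,\Phi)$ are dual to each other. Let $\iota$ be the complex
conjugation generating $\Gamma_\infty$.

\begin{lemma}\label{conj}
The image of $\iota$ in $\operatorname{Aut}(\Phi)$ commutes with
$\Gamma$. Every $\alpha\in\Phi^\iota$ is the class of
$q^{w(\alpha)/2}$. In particular, $\Gamma$ acts trivially on
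$\Phi^\iota$.
\end{lemma}

\begin{proof}
We have $\iota(\alpha)=q^{w(\alpha)}\alpha^{-1}$, and $w$ is
$\Gamma$-invariant. If $\iota(\alpha)=\alpha$, then
$\alpha^2=q^{w(\alpha)}$ in $\Phi$, and square roots are unique modulo
roots of unity.
\end{proof}

\begin{prop}\label{local}
a) For $l\neq p$, we have $c_l=0$.

b) We have $c_p=0$ if and only if $S(X)$ holds.

c) If $S(X)$ holds, then $c_\infty=0$.
\end{prop}

\begin{proof}
a) This follows from the existence of $\omega_l$.

b) Let $\alpha\in\Phi^{\Gamma_p}$, and let $M$ be the simple object of
degree $\alpha$ in $\C_{\Q_p}$, say of rank $r$. Since $M\otimes M^\vee$
is trivial, the division algebra $\End(M)$ has dimension $r^2$ over
$\Q_p$. For $m$ sufficiently divisible, $\omega_p(M)$ comes from an
isocrystal over $\F_{q^m}$ on which the linear Frobenius acts as a
scalar of class $\alpha^m$. Hence $\omega_p(M)$ is isoclinic of slope
$s(\alpha)$. By the Dieudonn\'e--Manin classification, its endomorphism
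algebra is central simple of dimension $r^2$ and of invariant
$\pm s(\alpha)\in\Q/\Z$. The map $\End(M)\to\End(\omega_p(M))$ is
injective, hence bijective. So $\alpha_*c_p=\pm s(\alpha)$ in $\Q/\Z$,
and the claim follows from \eqref{localdual}.

c) By Lemma \ref{conj}, an element $\alpha$ of $\Phi^\iota$ is fixed by
$\Gamma_p$ and has slope $w(\alpha)/2$. Thus $S(X)$ implies that
$\Phi^\iota$ is generated by $q$. The simple object of degree $q$ is
$\one(-1)$, whose endomorphism algebra in $\C_\RR$ is $\RR$. Now apply
\eqref{localdual}.
\end{proof}

\section{Existence of Betti structures}\label{global}

\begin{prop}\label{hasse}
a) The map $H^2(\Q,P)\to\bigoplus_vH^2(\Q_v,P)$ is injective.

b) The map $H^1(\Q,P)\to\bigoplus_{v\neq\infty}H^1(\Q_v,P)$ is
surjective.
\end{prop}

\begin{proof}
Global duality for tori \cite[I \S4]{adt} gives an exact sequence
$$H^1(\Q,P)\to\bigoplus_vH^1(\Q_v,P)\to H^1(\Q,\Phi)^*\to
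H^2(\Q,P)\to\bigoplus_vH^2(\Q_v,P),$$
in which the second map is the sum of the duals of the restriction maps.
Both statements follow if $H^1(\RR,P)\to H^1(\Q,\Phi)^*$ is surjective,
that is, if $H^1(\Q,\Phi)\to H^1(\RR,\Phi)$ is injective.

Let $\Delta$ be the image of $\Gamma$ in $\operatorname{Aut}(\Phi)$.
Since $\Phi$ is torsion free, $H^1(\Q,\Phi)=H^1(\Delta,\Phi)$. By Lemma
\ref{conj}, the subgroup $\langle\iota\rangle$ of $\Delta$ is normal.
The inflation-restriction sequence shows that the kernel in question is
$$H^1(\Delta/\langle\iota\rangle,\Phi^\iota)
=\Hom(\Delta/\langle\iota\rangle,\Phi^\iota).$$
This vanishes, because $\Delta$ is finite and $\Phi^\iota$ is torsion
free.
\end{proof}

To apply b), we need to know that a fiber functor over $\Q$ agrees with
$\omega_l$ for almost all $l$. Put $M=h(\bar X)\oplus\one(1)$, and let
$$\Sigma_l=H^*(\bar X,\Z_l)/tor\ \oplus\ \Z_l(1)\ \subseteq\ \omega_l(M).$$

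\begin{lemma}\label{integral}
Let $\omega$ be a fiber functor on $\C$ with values in $\Q$, and let
$\Sigma\subseteq\omega(M)$ be the sum of a lattice in $\omega(h(\bar X))$
and a lattice in $\omega(\one(1))$. Then for almost all $l$ there is an
isomorphism of fiber functors $\omega\otimes\Q_l\cong\omega_l$ which maps
$\Sigma\otimes\Z_l$ onto $\Sigma_l$.
\end{lemma}

\begin{proof}
Let $K$ be a finite Galois extension of $\Q$ which splits $P$. Since
$\omega$ identifies $\C$ with the category of representations of $P$,
all the objects $L_\alpha$ exist in $\C_K$. Let $\lambda$ be a place of
$K$ above $l\neq p$, with valuation ring $\mathcal O_\lambda$.

Call a finite sum of motives $h(\bar X^r)(n)$ a standard object. By
taking tensor products and sums, $\Sigma$ and $\Sigma_l$ define
$\mathcal O_\lambda$-lattices in $\omega(N)\otimes K_\lambda$ and in
$\omega_l(N)\otimes K_\lambda$ for every standard object $N$. A given
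morphism of $\C_K$ between standard objects preserves the lattices of
both kinds for almost all $\lambda$. For $\omega$ this is because the
morphism is given by a fixed matrix over $K$. For $\omega_l$ it is
because the morphism is a $K$-linear combination of algebraic cycles,
and these act on $\Z_l$-cohomology modulo torsion, for which the
K\"unneth formula holds. Consequently, an object of $\C_K$ presented as
a summand of a standard object inherits lattices of both kinds for
almost all $\lambda$. These are compatible with tensor products, and a
given isomorphism identifies them for almost all $\lambda$.

Choose a basis $\alpha_1,\dots,\alpha_k$ of $\Phi$, and present
$L_j=L_{\alpha_j}$ and $L_j'=L_{\alpha_j^{-1}}$ as summands of standard
objects. Choose isomorphisms $L_j\otimes L_j'\cong\one$, and an
isomorphism of $M$ with a direct sum of tensor products of the $L_j$ and
$L_j'$. We discard the finitely many $l$ which ramify in $K$, or for
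which one of these choices does not respect the lattices.

An isomorphism $u:\omega\otimes K_\lambda\to\omega_l\otimes K_\lambda$
of fiber functors is the same as a collection of isomorphisms of the $k$
lines attached to $L_1,\dots,L_k$, because the $\alpha_j$ form a basis.
If $u$ identifies the lattices of the $L_j$, then it identifies those of
the $L_j'$, and hence those of $M$. Conversely, if it identifies the
lattices of $M$, then it identifies those of all standard objects, and
hence those of the $L_j$. Therefore the set $U$ of all $u$ with
$u(\Sigma\otimes\mathcal O_\lambda)=\Sigma_l\otimes\mathcal O_\lambda$ is
a non-empty torsor under $\Hom(\Phi,\mathcal O_\lambda^\times)$. It is
stable under $\Gal(K_\lambda/\Q_l)$. Since $K_\lambda/\Q_l$ is
unramified, $\mathcal O_\lambda^\times$ is cohomologically trivial, and
so is $\Hom(\Phi,\mathcal O_\lambda^\times)$. Hence $U$ has a fixed
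point, and a fixed point descends to $\Q_l$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Suppose that $X$ has a Betti structure. The class of the diagonal lies
in $V\otimes V(d)$, and the Poincar\'e pairing is its inverse, so this
pairing takes rational values on $V\times V(d)$. Hence all algebraic
correspondences between powers of $\bar X$ preserve the spaces
$V^{\otimes r}(n)$. These spaces therefore define a fiber functor on
$\C$ with values in $\Q$. Thus $c=0$, and $S(X)$ holds by Proposition
\ref{local} b).

Conversely, assume $S(X)$. By Proposition \ref{local} all $c_v$ vanish,
so that $c=0$ by Proposition \ref{hasse} a). Let $\omega'$ be a fiber
functor with values in $\Q$, and for $l\neq p$ let
$t_l\in H^1(\Q_l,P)$ be the class of
$\operatorname{Isom}^\otimes(\omega'\otimes\Q_l,\omega_l)$. By Lemma
\ref{integral}, almost all $t_l$ vanish. By Proposition \ref{hasse} b),
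there is a class $t\in H^1(\Q,P)$ which restricts to $t_l$ for every
$l\neq p$. Let $\omega$ be the twist of $\omega'$ by $t$. Then there are
isomorphisms $u_l:\omega\otimes\Q_l\to\omega_l$ for all $l\neq p$.
Applying Lemma \ref{integral} to $\omega$, we can choose almost all of
them to identify the lattices. Since $H^*(\bar X,\Z_l)$ is torsion free
for almost all $l$ \cite{gabber}, the $u_l$ combine to isomorphisms
$$\omega(h^i(\bar X))\otimes\A\cong H^i(\bar X,\A),\qquad
\omega(\one(1))\otimes\A\cong\A(1).$$
Let $V^i$ and $\Q(1)$ be the images of $\omega(h^i(\bar X))$ and
$\omega(\one(1))$. A cycle of codimension $n$ on $\bar X^r$ is a
morphism $\one\to h(\bar X)^{\otimes r}(n)$. As the $u_l$ are
isomorphisms of tensor functors, its class lies in $V^{\otimes r}(n)$.
\end{proof}

\section{Comparison to Weil-\'etale cohomology}

We write $\hat H^i(X,n)=\prod_{l\neq p}H^i_{cont}(X,\Z_l(n))$, and
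$e\in H^1_W(\F_q,\Z)$ for the canonical generator. The following facts
are taken from \cite{geisser}.

\begin{prop}\label{geisser}
Assume $L(X,n)$.

a) The comparison maps induce
$H^i_W(X,\Z(n))\otimes\hat R\cong\hat H^i(X,n)$, and Frobenius is
semi-simple at the eigenvalue $1$ on $H^{2n}(\bar X,\Q_l(n))$.

b) The group $H^i_W(X,\Z(n))\otimes\Q$ is $\CH^n(X)\otimes\Q$ for
$i=2n$, it is $e\cup\CH^n(X)\otimes\Q$ for $i=2n+1$, and it vanishes
otherwise.
\end{prop}

\begin{proof}
Part a) is \cite[Thm.~8.4]{geisser}. By the Weil conjectures, it implies
the vanishing statement in b). By \cite[Thm.~7.1 c)]{geisser}, the group
in b) is the direct sum of rational motivic cohomology in degree $i$,
and of $e$ times rational motivic cohomology in degree $i-1$. Hence
rational motivic cohomology of weight $n$ vanishes in degree $2n-1$, and
it always vanishes in degree $2n+1$. This gives the remaining cases.
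\end{proof}

\begin{lemma}\label{square}
a) A finitely generated $R$-module $H$ injects into $H\otimes\hat R$,
and is the inverse image of $H\otimes\Q\subseteq H\otimes\A$.

b) Let $H'$, $H$, $H''$ be finitely generated $R$-modules, and let
$$0\to H'\otimes\hat R\to H\otimes\hat R\to H''\otimes\hat R\to0$$
be an exact sequence of $\hat R$-modules. If after tensoring with $\Q$
the maps carry $H'\otimes\Q$ into $H\otimes\Q$ and $H\otimes\Q$ into
$H''\otimes\Q$, then they restrict to an exact sequence
$0\to H'\to H\to H''\to0$.
\end{lemma}

\begin{proof}
Part a) is clear for $H=R$ and for finite $H$. In b), the maps restrict
by a), and the restricted sequence is exact because $\hat R$ is
faithfully flat over $R$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{wang}]
By \cite{gabber}, $H^i(\bar X,\hat R)$ is the sum of a finite group and
a free $\hat R$-module of finite rank. Hence $\Lambda^i$ is finitely
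generated, and $\Lambda^i\otimes\hat R\cong H^i(\bar X,\hat R)$. In the
same way $R(1)=\Q(1)\cap\hat R(1)$ is free of rank one, and we put
$\Lambda^i(n)=\Lambda^i\otimes R(1)^{\otimes n}$. The geometric
Frobenius acts on $H^i(\bar X,\hat R)$ through an algebraic
correspondence, so it preserves $V^i$, as in the proof of Theorem
\ref{main}. On $\hat R(1)$ it acts by $q^{-1}$. Thus $G$ acts on
$\Lambda^i(n)$.

Since $\hat R$ is flat, the product of the $l$-adic Hochschild--Serre
sequences reads
\begin{equation}\label{hs}
0\to\Lambda^{i-1}(n)_G\otimes\hat R\to\hat H^i(X,n)\to
\Lambda^i(n)^G\otimes\hat R\to0.
\end{equation}
By Proposition \ref{geisser} a) and Lemma \ref{square} b), it suffices
to check that the two maps respect the rational structures. For weight
reasons, $V^j(n)^G=V^j(n)_G=0$ unless $j=2n$. So only two maps have to
be considered.

For $i=2n$, the second map carries $\CH^n(X)\otimes\Q$ into
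$V^{2n}(n)^G$, by the definition of a Betti structure. This proves the
theorem for $i=2n$, and shows that $V^{2n}(n)^G$ is spanned by classes
of cycles.

For $i=2n+1$, the canonical map $V^{2n}(n)^G\to V^{2n}(n)_G$ is
bijective by semi-simplicity. Its composite with the first map of
\eqref{hs} is cup product with $e$ \cite[Lemma 6.2]{geisser}. Hence
$V^{2n}(n)_G$ is mapped onto $e\cup\CH^n(X)\otimes\Q$, as required.
\end{proof}

\section{Mapping tori}

Let $A$ be an abelian variety of dimension $g$ over $\F_q$, and let
$\hat TA=\prod_{l\neq p}T_lA$. A \emph{model} of $A$ consists of a real
torus $T$, an endomorphism $f$ of $T$, an isomorphism
$H_1(T,\Z)\otimes\hat R\cong\hat TA$ which carries $f$ to the Frobenius
endomorphism, and a generator of $\hat R(1)$. The map $f$ is a covering
of degree $q^g$. A model $(T,f)$ of $A$ gives the model $(T^r,f^m)$ of
$A^r\times_{\F_q}\F_{q^m}$. On the mapping torus of the latter, $R(n)$
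has monodromy $q^{mn}$.

\begin{lemma}\label{model}
The $R$-modules $H^i(T_f,R(n))$ are finitely generated, and a model
induces isomorphisms
$$H^i(T_f,R(n))\otimes\hat R\cong\hat H^i(A,n).$$
They are compatible with cup products, and identify the Wang sequence of
$T_f$ with the Hochschild--Serre sequence of $A$.
\end{lemma}

\begin{proof}
The space $T_f$ has the homotopy type of a finite complex. It is
aspherical, because $f$ is injective on $H=\pi_1(T)$. Its fundamental
group is $H_\infty\rtimes\Z$, where $H_\infty=\bigcup_kf^{-k}H$ and the
generator of $\Z$ acts by $f$. We let this generator act on $R(n)$ by
$q^n$. Sending it to the arithmetic Frobenius gives a homomorphism
$$H_\infty\rtimes\Z\to\hat TA\rtimes\Gal(\bar\F_q/\F_q),$$
whose target is a quotient of the \'etale fundamental group of $A$. For
$N$ prime to $p$, the chosen generator of $\hat R(1)$ identifies the
pull-back of $\mu_N^{\otimes n}$ with $R(n)/N$.

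With coefficients in $\Z/N$, the cohomology rings of $\bar A$, of
$\hat TA$ and of $H_\infty$ all agree with the exterior algebra on
$\Hom(H,\Z/N)$; here we use that the degree of $f$ is a power of $p$.
Moreover $\Z$ and $\hat\Z$ have the same cohomology with finite
coefficients. By the Hochschild--Serre spectral sequences, the pull-back
maps
$$H^i_\et(A,\mu_N^{\otimes n})\leftarrow
H^i\big(\hat TA\rtimes\Gal(\bar\F_q/\F_q),\mu_N^{\otimes n}\big)\to
H^i(T_f,R(n)/N)$$
are isomorphisms. They respect products and the spectral sequences. Now
pass to the limit over $N$.
\end{proof}

Since $L(A,n)$ holds, Proposition \ref{geisser} and Lemma \ref{model}
make both
$$\bigoplus_{i,n\geq0}H^i_W(A,\Z(n))\otimes R\qquad\text{and}\qquad
\bigoplus_{i,n\geq0}H^i(T_f,R(n))$$
into subrings of $\bigoplus\hat H^i(A,n)$. We call the model
\emph{motivic} if these two subrings are equal, and if the same is true
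for every $A^r\times_{\F_q}\F_{q^m}$. The following is the precise form
of Theorem \ref{torus}.

\begin{theorem}\label{precise}
An abelian variety $A$ has a motivic model if and only if $S(A)$ holds.
\end{theorem}

\begin{proof}
Let $(T,f)$ be a motivic model. Every cycle on $\bar A^r$ is defined
over some $\F_{q^m}$, and has a class in Weil-\'etale cohomology. This
class lies in $H^{2n}((T^r)_{f^m},R(n))$, so its image in
$H^{2n}(\bar A^r,\A(n))$ lies in $H^{2n}(T^r,\Q)(n)$. Hence $H^*(T,\Q)$
is a Betti structure, and $S(A)$ follows from Theorem \ref{main}.

Conversely, assume $S(A)$, and choose a Betti structure. The $R$-dual of
$\Lambda^1$ is a submodule of $\hat TA$ which is stable under the
Frobenius endomorphism. Since this endomorphism is integral over $\Z$,
there is a stable lattice $H$ with $H\otimes R=\Hom(\Lambda^1,R)$. Let
$T=(H\otimes\RR)/H$, and let $f$ be induced by Frobenius. Together with
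a generator of $R(1)$, this is a model of $A$. Cup product is given by
an algebraic correspondence, so $V^i=\bigwedge^iV^1=H^i(T,\Q)$.

By Lemma \ref{square} a), it suffices to show that $H^i(T_f,R(n))$ and
$H^i_W(A,\Z(n))$ span the same $\Q$-subspace of
$\hat H^i(A,n)\otimes\Q$. Under the identification \eqref{hs}, both
subspaces are $V^{2n}(n)^G$ for $i=2n$, $V^{2n}(n)_G$ for $i=2n+1$, and
zero otherwise. For the first this follows from Lemma \ref{model}, and
for the second from Theorem \ref{wang}. Finally, $V^{\otimes r}$ is a
Betti structure on $A^r\times_{\F_q}\F_{q^m}$, so the same argument
applies to $(T^r,f^m)$.
\end{proof}

\section{Regulators, Examples}

The formula for the special value of $\zeta(A,s)$ at $s=n$ in
\cite[Thm.~9.1]{geisser} involves the torsion subgroups of the
$H^i_W(A,\Z(n))$, and the determinant of the intersection pairing in
degrees $2n$ and $2g-2n$. Away from $p$, each of these terms is now
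topological.

\begin{cor}
Let $(T,f)$ be a motivic model of $A$, and $0\leq n\leq g$. Up to sign
and powers of $p$, the order of $H^i_W(A,\Z(n))_{tor}$ is that of
$H^i(T_f,R(n))_{tor}$, and the regulator is the determinant of the cup
product
$$H^{2n}(T,\Z)^{f^*=q^n}\times H^{2g-2n}(T,\Z)^{f^*=q^{g-n}}
\to H^{2g}(T,\Z)\cong\Z.$$
\end{cor}

\begin{proof}
The first statement is immediate. By the Wang sequence,
$H^{2n}(T_f,R(n))/tor$ is the subgroup of $H^{2n}(T,R)$ on which
$f^*=q^n$. The identification with Weil-\'etale cohomology respects
products, and the class of a rational point generates $H^{2g}(T,R)$.
\end{proof}

\begin{prop}\label{cases}
Statement $S(X)$ holds in each of the following cases.

a) All slopes of $X$ are integers.

b) We have $q=p$, and the Frobenius eigenvalues generate a torsion free
group.

c) The variety $X$ is abelian of dimension $g$, with eigenvalues
$\alpha_i$ and $q/\alpha_i$ on $H^1$, and $\alpha_1,\dots,\alpha_g,q$
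are multiplicatively independent.
\end{prop}

\begin{proof}
a) In this case $s(\Phi)\subseteq\Z$.

b) The group generated by the eigenvalues maps isomorphically to $\Phi$.
An element fixed by $\Gamma_p$ therefore lies in $\Q_p$, and has
integral valuation.

c) The group $\Phi/q^\Z$ is free on $\alpha_1,\dots,\alpha_g$, and
$\Gamma_p$ acts on it by signed permutations. Hence every element of
$\Phi^{\Gamma_p}$ is a product of a power of $q$ and of elements
$\prod_{\alpha\in O}\alpha$, where $O$ is a $\Gamma_p$-orbit of
eigenvalues. The $2g$ eigenvalues are distinct, so the polynomial
$\prod_{\alpha\in O}(t-\alpha)\in\Q_p[t]$ cuts out a sub-isocrystal of
rank $|O|$ of crystalline $H^1$. The sum of its slopes is an integer,
and is equal to $s(\prod_{\alpha\in O}\alpha)$.
\end{proof}

In the following examples we use Honda--Tate theory \cite{tate}. Let $E$
be a CM field, and assign to the places of $E$ above $p$ rational slopes
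in $[0,1]$ such that conjugate places have slopes with sum $1$. Then for
suitable $q$ there is a Weil $q$-number $\pi\in E$ with these slopes. If
$\pi$ generates $E$, and each slope multiplied by the local degree is an
integer, then $\pi$ belongs to a simple abelian variety of dimension
$[E:\Q]/2$ with endomorphism algebra $E$.

\medskip\noindent{\bf Examples.}
1) The obstruction need not be visible on $H^1$. Let $k$ be an imaginary
quadratic field in which $p$ is inert. Let $F$ be a totally real cubic
field in which $p$ is the product of two primes of degrees $1$ and $2$.
Then $E=kF$ has three places above $p$, each of degree $2$, and exactly
one of them is fixed by complex conjugation. Let $\pi\in E$ have slopes
$\frac12$, $0$ and $1$. Every power of $\pi$ generates a CM subfield of
degree at least $3$, hence generates $E$. So $\pi$ belongs to a
geometrically simple abelian threefold $A$ with geometric endomorphism
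algebra $E$.

The norm $\beta=N_{E/k}(\pi)$ is a product of three eigenvalues, and
$\beta\bar\beta=q^3$. Since $k$ has only one place above $p$, the
quotient $\beta/\bar\beta$ has absolute value $1$ at every place, and is
a root of unity. Thus $\beta=q^{3/2}$ in $\Phi$, so $S(A)$ fails and $A$
has no motivic model.

\smallskip

2) A motivic model can exist although the algebraic cycles do not lift.
Let $F$ be a totally real cubic field in which $p$ is inert. Let $E$ be
a totally imaginary quadratic extension of $F$ in which $p$ splits, and
which ramifies at exactly one of the three places above some rational
prime that splits completely in $F$. The Galois group of the normal
closure of $E$ permutes the three pairs of conjugate embeddings
transitively. By the ramification condition it contains an element
interchanging a single pair, hence it contains all eight sign changes.

Let $\pi\in E$ have slopes $\frac13$ and $\frac23$, with conjugates
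$\alpha_i$ and $q/\alpha_i$ for $i=1,2,3$. The representation of the
Galois group on $\Q^3$ by signed permutations is irreducible, and
$\alpha_1^2/q$ is not a root of unity. Hence
$\alpha_1,\alpha_2,\alpha_3,q$ are multiplicatively independent. So
$\pi$ belongs to an abelian threefold $A$, which satisfies $S(A)$ by
Proposition \ref{cases} c).

Every conjugate of $\pi$ has slope at least $\frac13$ at every place
above $p$. Therefore $\beta=\alpha_1\alpha_2\alpha_3/q$ is an algebraic
integer, and is a Weil $q$-number. Let $B$ be the corresponding abelian
variety. Then $A\times B$ has the same group $\Phi$ as $A$, and has a
motivic model by Theorem \ref{precise}.

Suppose that a variety isogenous to $A\times B$ over $\bar\F_q$ had a
lifting to characteristic zero on which the classes of all cycles on all
powers were Hodge classes. A power of Frobenius would then act on the
Hodge structure $H^1$, and we could choose eigenvectors of pure Hodge
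type. By Tate's conjecture, a product of $2n$ such eigenvectors whose
eigenvalues multiply to $q^n$ has type $(n,n)$. For $n=1$, this shows
that one eigenvalue $\gamma_i$ of each pair $\{\alpha_i,q/\alpha_i\}$
has an eigenvector $x_i$ of type $(1,0)$. The number
$q^2/\gamma_1\gamma_2\gamma_3$ is a conjugate of $\beta$; let $y$ be an
eigenvector for it. Then $x_1\otimes x_2\otimes x_3\otimes y$ should
have type $(2,2)$, but its type is $(3,1)$ or $(4,0)$. So no such
lifting exists.

\begin{thebibliography}{99}

\bibitem{cs} T. Centeleghe, J. Stix, Categories of abelian varieties
over finite fields, I: Abelian varieties over $\F_p$. Algebra Number
Theory 9 (2015), 225--265.

\bibitem{deligne} P. Deligne, Vari\'et\'es ab\'eliennes ordinaires sur
un corps fini. Invent. Math. 8 (1969), 238--243.

\bibitem{deninger} C. Deninger, On the nature of the ``explicit
formulas'' in analytic number theory -- a simple example. In: Number
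theoretic methods (Iizuka, 2001), Kluwer, 2002, 97--118.

\bibitem{gabber} O. Gabber, Sur la torsion dans la cohomologie
$l$-adique d'une vari\'et\'e. C. R. Acad. Sci. Paris 297 (1983),
179--182.

\bibitem{geisser} T. Geisser, Weil-\'etale cohomology over finite
fields. Math. Ann. 330 (2004), 665--692.

\bibitem{jannsen} U. Jannsen, Motives, numerical equivalence, and
semi-simplicity. Invent. Math. 107 (1992), 447--452.

\bibitem{kahn} B. Kahn, \'Equivalences rationnelle et num\'erique sur
certaines vari\'et\'es de type ab\'elien sur un corps fini. Ann. Sci.
\'Ecole Norm. Sup. 36 (2003), 977--1002.

\bibitem{km} N. Katz, W. Messing, Some consequences of the Riemann
hypothesis for varieties over finite fields. Invent. Math. 23 (1974),
73--77.

\bibitem{kottwitz} R. Kottwitz, Points on some Shimura varieties over
finite fields. J. Amer. Math. Soc. 5 (1992), 373--444.

\bibitem{lr} R. Langlands, M. Rapoport, Shimuravariet\"aten und Gerben.
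J. reine angew. Math. 378 (1987), 113--220.

\bibitem{licht} S. Lichtenbaum, The Weil-\'etale topology on schemes
over finite fields. Compos. Math. 141 (2005), 689--702.

\bibitem{adt} J. S. Milne, Arithmetic duality theorems. Second edition,
2006.

\bibitem{milne94} J. S. Milne, Motives over finite fields. In: Motives
(Seattle, 1991), Proc. Sympos. Pure Math. 55, Part 1 (1994), 401--459.

\bibitem{milne99} J. S. Milne, Lefschetz motives and the Tate
conjecture. Compositio Math. 117 (1999), 45--76.

\bibitem{milne06} J. S. Milne, Motives over $\F_p$. Preprint, 2006.

\bibitem{milne26} J. S. Milne, On the Hodge, Tate, and standard
conjectures for abelian varieties. arXiv:2612.32557.

\bibitem{morin} B. Morin, Sur l'analogie entre le syst\`eme dynamique de
Deninger et le topos Weil-\'etale. Tohoku Math. J. 63 (2011), 329--361.

\bibitem{openai} OpenAI, The rational Hodge conjecture for CM abelian
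varieties. Preprint, 2026, github.com/openai/math.

\bibitem{os} A. Oswal, A. Shankar, Almost ordinary abelian varieties
over finite fields. J. London Math. Soc. 101 (2020), 923--937.

\bibitem{saavedra} N. Saavedra Rivano, Cat\'egories tannakiennes.
Lecture Notes in Math. 265, Springer, 1972.

\bibitem{tate} J. Tate, Classes d'isog\'enie des vari\'et\'es
ab\'eliennes sur un corps fini (d'apr\`es T. Honda). S\'eminaire
Bourbaki 352 (1968/69).

\end{thebibliography}

\end{document}
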